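\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cW}{\mathcal W}
\newcommand{\fa}{\mathfrak a}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Diff}{Diff}

\newtheorem{thm}{\sc Theorem}
\newtheorem*{conj}{\sc Conjecture}
\newtheorem{prop}{\sc Proposition}[section]
\newtheorem{lemma}[prop]{\sc Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{\sc Definition}
\numberwithin{equation}{section}

\title[Zimmer's conjecture for $\SL(n,\C)$: a short proof]{Zimmer's conjecture for co-compact lattices in $\SL(n,\C)$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Zhang's theorem that every $C^{1+\epsilon}$ action of a co-compact lattice in $\SL(n,\C)$, $n\ge3$, on a compact manifold of dimension less than $2n-2$ (less than $5$ if $n=4$) has finite image. The measure rigidity arguments of the earlier proofs are replaced by a first exit time along one-dimensional leaves, combined with Moore's ergodicity theorem.
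\end{abstract}

\maketitle

\section{Introduction}

Margulis' superrigidity theorem describes the linear representations of a higher rank lattice, and Zimmer's cocycle superrigidity theorem describes the linear cocycles over its measure preserving actions. These results led Zimmer to predict that such a lattice has essentially no smooth actions in small dimension. When no invariant volume is assumed, the prediction takes the following form (see \cite[Conjecture 1.2]{BFH1}).

\begin{conj}
Let $\Gamma$ be a lattice in a connected simple Lie group $G$ with finite center and real rank at least $2$, and let $\alpha$ be a smooth action of $\Gamma$ on a compact manifold $M$. If $\dim M<v(G)$, then $\alpha$ preserves a Riemannian metric. If in addition $\dim M<d(G)$, then $\alpha(\Gamma)$ is finite.
\end{conj}

Here $v(G)$ is the least codimension of a proper parabolic subgroup of $G$, and $d(G)$ is the least dimension of a non-trivial homogeneous space of a compact form of a simple factor of the complexification of $G$. For $G=\SL(n,\C)$ with $n\ge 3$, both numbers equal $2n-2$, except that $d(\SL(4,\C))=5$.

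Brown, Fisher and Hurtado proved the conjecture for split groups \cite{BFH1,BFH2,BFH3}, and Brown, Damjanovi\'c and Zhang treated $C^1$ actions in dimension below the rank \cite{BDZ}. For $\SL(n,\C)$ these works cover $\dim M<n-1$, which is half of the predicted range. The full range for co-compact lattices is due to Zhang \cite{Zh}. An, Brown and Zhang \cite{ABZ} later extended it to all lattices in complex semisimple groups without rank one factors, and to several other families. The purpose of this paper is to give a simpler proof of the two theorems of \cite{Zh}.

\begin{thm}\label{thm:finite}
Let $\Gamma$ be a co-compact lattice in $\SL(n,\C)$, $n\ge3$, and let $M$ be a compact connected manifold. Assume that $\dim M<2n-2$ if $n\ne4$, and that $\dim M<5$ if $n=4$. Then every homomorphism $\alpha:\Gamma\to\Diff^{1+\epsilon}(M)$ has finite image.
\end{thm}

\begin{thm}\label{thm:metric}
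Let $\Gamma$ be a co-compact lattice in $\SL(n,\C)$, $n\ge3$, and let $M$ be a compact connected manifold with $\dim M<2n-2$. Then every action $\alpha:\Gamma\to\Diff^{2}(M)$ preserves a continuous Riemannian metric.
\end{thm}

\subsection{Relation with earlier proofs}
Like the earlier proofs, ours starts from the reduction of \cite{BFH1}. One has to show that a certain measure $\mu$ on the suspension of $\alpha$, invariant under the diagonal group, is $G$-invariant. By \cite{BRHW2}, each root group $G^\chi$ that does not preserve $\mu$ accounts for one dimension of $M$. The difficulty is to find a second dimension. This amounts to producing extra invariance of $\mu$ when the fiberwise Lyapunov foliation of $\chi$ has one-dimensional leaves.

In \cite{Zh} this is done in two cases. For non-atomic conditional measures, the proof uses the time change and the $\pi$-partition argument of \cite{KKRH}. For atomic ones, it uses non-stationary normal forms, a Ledrappier--Young inequality and a classification of affine symmetry groups. Both cases end with the commutator method of \cite{EK}. In \cite{ABZ} there are two techniques. The first applies cocycle superrigidity to a higher rank factor of the Levi subgroup of the stabilizer of $\mu$. Such a factor need not exist, and never does when $n=3$. The second is a measure rigidity theorem for one-dimensional leaves, whose tools include \cite{EK} and entropy estimates relative to invariant $\sigma$-algebras.

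We replace these arguments by the following one, which uses only the order on a one-dimensional leaf and does not distinguish atomic from non-atomic measures. The coarse Lyapunov leaf of $\chi$ through $x$ is a product $\C\times\R$. Average an angular Fourier mode of the $\C$-coordinate over $\C\times[0,t]$, and stop when the average first leaves a small disc. The value at that moment does not depend on the parametrisation of the line, so no control of derivatives is needed. As a function of $x$, this value is multiplied by a phase when $\C$ is rotated, while Moore's theorem shows that it is unchanged. Hence the average never leaves the disc, and the conditional measure is invariant under rotations about $x$. Rotations about two different points generate all translations, and so $\mu$ is $G^\chi$-invariant.

Playing the order of a one-dimensional space against Moore's theorem is an idea from Ghys' work on circle actions \cite{Gh}. The product coordinates come from \cite{Zh}. So does the idea of fixing a scale by a threshold, which is related there to \cite{EL}. The Levi subgroup was exploited in \cite{ABZ}; we need only a copy of $\SL(2,\C)$ in it. The first half of Lemma \ref{lem:finite} is a known argument, see \cite{RW}.

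No result of \cite{Zh} or \cite{ABZ} is used. Apart from Moore's theorem and standard facts on stable manifolds and conditional measures, what we quote is collected in Propositions \ref{prop:BRHW} and \ref{prop:BFH}. Those results are also used in the earlier proofs.

\subsection*{Notation}
Manifolds have no boundary. We write $\zeta\propto\zeta'$ if two measures differ by a positive factor. A function $F$ on a measure space is called invariant under a set of transformations if $F\circ g=F$ almost everywhere for each $g$ in that set.

\section{Preliminary}

Let $G=\SL(n,\C)$ with $n\ge3$. Its diagonal subgroup is $H=TA$, where the entries of $T$ have modulus one and the entries of $A$ are positive. Let $\fa$ be the Lie algebra of $A$. We identify $\fa^*$ with the vectors of $\R^n$ whose coordinates sum to zero. The set of roots is $\Sigma=\{\chi_{ij}=e_i-e_j \mid i\ne j\}$. For $\chi=\chi_{ij}$ and $h\in H$ we put
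\[
u_\chi(z)=\mathrm{Id}+zE_{ij},\qquad G^\chi=u_\chi(\C),\qquad h^\chi=h_{ii}/h_{jj},
\]
so that $hu_\chi(z)h^{-1}=u_\chi(h^\chi z)$. The group $H_\chi=\exp(\ker\chi)\subset A$ is non-compact and commutes with $G^\chi$.

We use Moore's theorem in the following form (\cite{Mo}, \cite[Chapter 2]{Zi}). \emph{If $\SL(p,\C)$, $p\ge2$, acts on a standard probability space preserving the measure, then every measurable function invariant under a closed non-compact subgroup is invariant under the whole group.}

\subsection{Suspension space}
Let $\Gamma<G$ be a co-compact lattice, and let $\alpha:\Gamma\to\Diff^{1+\epsilon}(M)$ be an action on a compact manifold. The suspension $M^\alpha$ is the quotient of $G\times M$ by $(g,p)\cdot\gamma=(g\gamma,\alpha(\gamma)^{-1}p)$. It is a compact manifold on which $G$ acts from the left, and $\pi:M^\alpha\to G/\Gamma$ is an equivariant bundle with fiber $M$. We fix a continuous Riemannian metric on $M^\alpha$.

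\begin{defi}
A probability measure $\mu$ on $M^\alpha$ is \emph{admissible} if it is $H$-invariant and $H$-ergodic, and $\pi_*\mu$ is the Haar measure.
\end{defi}

In the rest of this section $\mu$ is admissible. Its $A$-ergodic components are $T$-translates of one another, so they project to the Haar measure and have the same Lyapunov functionals. These are $0$, the roots, and the \emph{fiberwise} functionals, which are those of the derivative on $\ker D\pi$. For $C\subset\fa^*$, let $m(C)$ be the number of fiberwise functionals in $C$, counted with multiplicity. Thus $m(\fa^*)=\dim M$. For $\chi\in\Sigma$ we abbreviate $m(\R_{>0}\chi)$ to $m(\chi)$.

Let $S\subset\fa$ be finite and non-empty. Call a piecewise $C^1$ path \emph{$S$-contracted} if, for every $a\in S$, the length of its image under $\exp(\ell a)$ decays exponentially as $\ell\to+\infty$. Let $\cW_S(x)$ be the set of points joined to $x$ by such a path. For almost every $x$, this is the component of $x$ in the intersection of the stable manifolds of the elements of $S$. By Pesin theory \cite[Section 4]{BRHW1}, these sets are the leaves of a measurable foliation. The leaves are injectively immersed Euclidean spaces, tangent to the sum of the Oseledets spaces whose functionals are negative on all of $S$. Up to a null set, the foliation depends only on this sum.

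Let $\chi\in\Sigma$. When the Lyapunov functionals negative on $S$ are exactly those in $\R_{>0}\chi$, the foliation $\cW_S$ is the coarse Lyapunov foliation $\cW^\chi$. We put $\cW^\chi_F(x)=\cW^\chi(x)\cap\pi^{-1}(\pi(x))$. This leaf has dimension $m(\chi)$. The leaf $\cW^\chi(x)$ is $G^\chi$-invariant and projects onto $G^\chi\pi(x)$. Moreover $G^\chi$ acts freely on $G/\Gamma$, as $\Gamma$ is co-compact. Hence
\begin{equation}\label{eq:product}
\C\times\cW^\chi_F(x)\longrightarrow\cW^\chi(x),\qquad (z,y)\longmapsto u_\chi(z)y,
\end{equation}
is a homeomorphism for the leaf topologies.

\begin{lemma}\label{lem:leaves}
Suppose that $g\in G$ preserves $\mu$, and that the sequence $\exp(\ell a)\,g\exp(-\ell a)$, $\ell\ge0$, is bounded for each $a\in S$. Then $g$ maps $\cW_S(x)$ homeomorphically onto $\cW_S(gx)$ for almost every $x$.
\end{lemma}

\begin{proof}
A bounded subset of $G$ acts on the compact space $M^\alpha$ with uniformly bounded derivatives. So $g$ and $g^{-1}$ send $S$-contracted paths to $S$-contracted paths, and change their lengths by a bounded factor.
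\end{proof}

In particular, every element of $H$ preserves $\cW^\chi$ in this sense.

\subsection{Conditional measure}
Let $\mu^\chi_x$ denote the leafwise measure of $\mu$ on $\cW^\chi(x)$. It is a non-zero Radon measure on the leaf, defined up to a positive factor. Its normalized restrictions to the atoms of a measurable partition subordinate to $\cW^\chi$ are the conditional measures of $\mu$. We use three standard properties.

\begin{enumerate}
\item[(L1)] There is a conull set on which $y\in\cW^\chi(x)$ implies $\mu^\chi_y\propto\mu^\chi_x$. A measurable set is conull if and only if it has full $\mu^\chi_x$-measure for almost every $x$.
\item[(L2)] If $g$ preserves $\mu$ and maps $\cW^\chi(x)$ homeomorphically onto $\cW^\chi(gx)$ for almost every $x$, then $g_*\mu^\chi_x\propto\mu^\chi_{gx}$ almost everywhere.
\item[(L3)] If $\mu^\chi_x$ is $G^\chi$-invariant for almost every $x$, then so is $\mu$.
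\end{enumerate}

For (L3), disintegrate $\mu^\chi_x$ along the $G^\chi$-orbits in the leaf. The leafwise measures of $\mu$ along $G^\chi$ are then Haar measures, which is equivalent to invariance \cite[Proposition 5.7]{EK}.

\subsection{Roots and fiberwise exponents}
We set
\[
\Sigma_\mu=\{\chi\in\Sigma\mid \mu\text{ is }G^\chi\text{-invariant}\}.
\]
Entropy enters our argument only through the following facts, due to Brown, Rodriguez Hertz and Wang.

\begin{prop}\label{prop:BRHW}
Let $\mu$ be admissible and let $\chi\in\Sigma$.
\begin{enumerate}
\item[(a)] If $m(\chi)=0$, then $\chi\in\Sigma_\mu$.
\item[(b)] There is no conull set whose intersection with each leaf of $\cW^\chi$ lies in a single fiber of $\pi$.
\end{enumerate}
\end{prop}

\begin{proof}
Item (a) is \cite[Proposition 5.1]{BRHW2}, applied to the $A$-ergodic components of $\mu$. For (b), let $\nu$ be such a component and let $\chi(a)>0$. Since $\pi_*\nu$ is the Haar measure and $\dim_\R G^\chi=2$, the coarse Abramov--Rokhlin formula \cite[Theorem 13.6]{BRHW1} reads
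\[
h_\nu(\exp a\mid\cW^\chi)=h_\nu(\exp a\mid\cW^\chi_F)+2\chi(a),
\]
all terms being finite. A set as in (b) would be conull for almost every $\nu$. Partitions subordinate to $\cW^\chi$ would then agree, modulo $\nu$, with their refinements by the fibers. The two entropies would be equal, a contradiction.
\end{proof}

\section{Proof of the main theorems}

\subsection{Review of the Brown--Fisher--Hurtado reduction}
Let $|\gamma|$ denote a word length on $\Gamma$. The action $\alpha$ has \emph{uniform subexponential growth of derivatives} if, for every $\eta>0$, the quantity $e^{-\eta|\gamma|}\sup_{p\in M}\|D_p\alpha(\gamma)\|$ is bounded on $\Gamma$.

\begin{prop}\label{prop:BFH}
Let $\Gamma$, $M$ and $\alpha$ be as in Section 2.
\begin{enumerate}
\item[(a)] If $\alpha$ does not have uniform subexponential growth of derivatives, then some $A$-invariant probability measure on $M^\alpha$ projects to the Haar measure and has a positive fiberwise Lyapunov exponent for some element of $A$.
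\item[(b)] If $\dim M<2n$, then all fiberwise Lyapunov exponents of every $G$-invariant probability measure on $M^\alpha$ vanish.
\item[(c)] Assume that $\alpha$ has uniform subexponential growth of derivatives. If $\alpha$ is $C^2$, it preserves a continuous Riemannian metric. If $\dim M<d(G)$, then $\alpha(\Gamma)$ is finite.
\end{enumerate}
\end{prop}

Item (a) is the averaging argument of \cite{BFH1}. It involves no bound on $\dim M$, and is stated in this form in \cite[Section 3]{BDZ} and \cite[Theorem D]{BFH3}. Item (b) is Zimmer's cocycle superrigidity theorem \cite[Theorem 1.4]{FM}, as $G$ has no non-trivial real representation of dimension less than $2n$. The first assertion of (c) is \cite[Theorem 2.4]{BFH1}. The second is proved, even for $C^1$ actions, in Steps 2 and 3 of \cite[Section 3]{BDZ}.

What remains is the following statement.

\begin{prop}\label{prop:HtoG}
If $\dim M<2n-2$, then every admissible measure is $G$-invariant.
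\end{prop}

\begin{proof}[Proof of Theorems \ref{thm:finite} and \ref{thm:metric}]
In both theorems $\dim M<2n-2$. Suppose that $\alpha$ does not have uniform subexponential growth of derivatives. Take the measure given by Proposition \ref{prop:BFH}(a) and average it over $T$. As $T$ is compact and commutes with $A$, this changes neither the projection nor the exponents. The Haar measure is $H$-ergodic, so almost every $H$-ergodic component of the average is admissible. One of these components has a non-zero fiberwise functional. It is $G$-invariant by Proposition \ref{prop:HtoG}, which contradicts Proposition \ref{prop:BFH}(b). Both theorems now follow from Proposition \ref{prop:BFH}(c) and the value of $d(G)$.
\end{proof}

\subsection{From $H$-invariance to $G$-invariance}
Fix an admissible measure $\mu$. For $\chi\in\Sigma$, let $Z_\chi$ be the group of those $g\in G$ that preserve $\mu$, commute with $G^\chi$, and map $\cW^\chi(x)$ homeomorphically onto $\cW^\chi(gx)$ for almost every $x$. It contains $H_\chi$. We consider the following condition on $\chi$.

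\begin{enumerate}
\item[(R)] There is a subgroup $T'\subset T$, mapped onto the unit circle by $h\mapsto h^\chi$, such that every $Z_\chi$-invariant measurable function on $(M^\alpha,\mu)$ is $T'$-invariant.
\end{enumerate}

The next proposition is the heart of the proof. It is proved in Section \ref{sec:line}.

\begin{prop}\label{prop:main}
If $m(\chi)=1$ and $\chi$ satisfies {\rm(R)}, then $\chi\in\Sigma_\mu$.
\end{prop}

We verify (R) in two situations. For roots $\chi$ and $\beta$, put
\[
C(\chi,\beta)=\{s\chi+t\beta\mid s>0,\ t\ge0\}.
\]

\begin{lemma}\label{lem:cone}
Let $(\chi,\beta)=\pm(\chi_{ik},\chi_{ij})$, where $i,j,k$ are distinct. If $\beta,-\beta\in\Sigma_\mu$ and $\chi\notin\Sigma_\mu$, then $m(C(\chi,\beta))\ge2$.
\end{lemma}

\begin{proof}
Write $C=C(\chi,\beta)$ and suppose that $m(C)\le1$. By Proposition \ref{prop:BRHW}(a) we have $m(\chi)=1$, so the only fiberwise functional in $C$ lies in $\R_{>0}\chi$. The only root in $C$ is $\chi$, because $s\chi+t\beta$ has three non-zero coordinates when $s,t>0$. Thus every Lyapunov functional in $C$ lies in $\R_{>0}\chi$.

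The cone $C$ consists exactly of the functionals that are negative on
\[
D=\{a\in\fa\mid\chi(a)<0,\ \beta(a)\le0\}.
\]
For each Lyapunov functional outside $C$, choose a point of $D$ at which it is non-negative. This gives a finite set $S\subset D$ with $\cW_S=\cW^\chi$. Since $\beta\le0$ on $S$, Lemma \ref{lem:leaves} applies to every element of $G^\beta$. Also $G^\beta$ commutes with $G^\chi$. Hence $G^\beta\subset Z_\chi$.

The group $L\cong\SL(2,\C)$ generated by $G^\beta$ and $G^{-\beta}$ preserves $\mu$. By Moore's theorem, every $G^\beta$-invariant function is $L$-invariant, and in particular invariant under $T'=L\cap T$. The elements $h$ of $T'$ have entries $c,c^{-1},1$ in the positions $i,j,k$, where $c$ ranges over the unit circle, and $h^\chi=c^{\pm1}$. So (R) holds. Proposition \ref{prop:main} gives $\chi\in\Sigma_\mu$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:finite}
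Suppose that all fiberwise functionals are negative at some $a\in\fa$. Then, for every $\chi\in\Sigma$, the group $H_\chi$ acts ergodically on $(M^\alpha,\mu)$. In particular {\rm(R)} holds, with $T'=T$.
\end{lemma}

\begin{proof}
Let $f=\exp a$, and let $\mu_b$, $b\in G/\Gamma$, be the conditional measures of $\mu$ on the fibers. By the stable manifold theorem, almost every $x$ has a neighborhood $U_x$ in its fiber such that the diameter of $f^\ell U_x$ tends to $0$. Let $p_r(x)$ be the $\mu_{\pi(x)}$-measure of the ball of radius $r$ about $x$. By Poincar\'e recurrence and the invariance of $\mu$, for almost every $x$ and every rational $r>0$,
\[
p_r(x)\ \ge\ \liminf_{\ell\to\infty}p_r(f^\ell x)\ \ge\ \mu_{\pi(x)}(U_x)\ >\ 0.
\]
Hence the function $\mu_{\pi(x)}(\{x\})$ is positive. It is $H$-invariant, and therefore constant. So there is $N$ such that almost every $\mu_b$ is equidistributed on $N$ points.

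If $E$ is an $H_\chi$-invariant set, then $b\mapsto\mu_b(E)$ is constant by Moore's theorem on $G/\Gamma$, and so $\mu(E)\in\frac1N\Z$. The same applies to $hE\triangle E$ for $h\in H$. The function $h\mapsto\mu(hE\triangle E)$ is continuous on the connected group $H$, so it vanishes. Thus $E$ is $H$-invariant, and $\mu(E)\in\{0,1\}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:HtoG}]
Write $i\to j$ if $i=j$ or $\chi_{ij}\in\Sigma_\mu$. This relation is transitive, since $[G^{\chi_{ij}},G^{\chi_{jk}}]=G^{\chi_{ik}}$ for distinct $i,j,k$. Call $i$ and $j$ equivalent if $i\to j\to i$. Suppose that $\mu$ is not $G$-invariant. The root groups generate $G$, so there is more than one equivalence class.

Assume first that some class $B$ has at least two elements. For $k\notin B$ we cannot have $i\to k\to i'$ with $i,i'\in B$. So there is a sign $\sigma_k$ such that $\sigma_k\chi_{ik}\notin\Sigma_\mu$ for all $i\in B$. For each $i\in B$ and $k\notin B$, choose $j\in B\setminus\{i\}$ and put
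\[
C_{ik}=C(\sigma_k\chi_{ik},\sigma_k\chi_{ij}).
\]
Lemma \ref{lem:cone} gives $m(C_{ik})\ge2$. A vector of $C_{ik}$ has exactly one non-zero coordinate outside $B$, the $k$-th, and exactly one coordinate of sign $\sigma_k$, the $i$-th. Hence these cones are pairwise disjoint, and
\[
\dim M\ \ge\ 2|B|(n-|B|)\ \ge\ 2n-2,
\]
contrary to the hypothesis.

Assume now that all classes are singletons. Then each pair $\pm\chi$ contains a root outside $\Sigma_\mu$, and Proposition \ref{prop:BRHW}(a) gives
\[
\frac{n(n-1)}2\ \le\ |\Sigma\setminus\Sigma_\mu|\ \le\sum_{\chi\notin\Sigma_\mu}m(\chi)\ \le\ \dim M\ \le\ 2n-3.
\]
The first term exceeds the last by $(n-2)(n-3)/2$. So $n=3$ and equality holds throughout. It follows that $\to$ is a total order, that $m(\chi)=1$ for every $\chi\notin\Sigma_\mu$, and that every fiberwise functional is a positive multiple of such a root. Choose $a\in\fa$ whose entries decrease strictly along the order. All roots outside $\Sigma_\mu$, and hence all fiberwise functionals, are negative at $a$. By Lemma \ref{lem:finite} and Proposition \ref{prop:main}, every root outside $\Sigma_\mu$ belongs to $\Sigma_\mu$. This is absurd.
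\end{proof}

\section{When $\cW^\chi_F$ is one-dimensional}\label{sec:line}

In this section we prove Proposition \ref{prop:main}. Thus $\mu$ is admissible, $m(\chi)=1$, and (R) holds.

\subsection{Coordinates on the leaves}
For almost every $x$ choose a homeomorphism $\gamma_x:\R\to\cW^\chi_F(x)$ with $\gamma_x(0)=x$, depending measurably on $x$. No compatibility with the dynamics is required. By \eqref{eq:product},
\[
\Theta_x(z,t)=u_\chi(z)\gamma_x(t)
\]
is a homeomorphism from $\C\times\R$ onto $\cW^\chi(x)$. Let $\omega_x$ be the pull-back of $\mu^\chi_x$ by $\Theta_x$. These measures obey two rules.

\begin{enumerate}
\item[(C1)] Let $g\in Z_\chi\cup H$. Put $c=1$ if $g\in Z_\chi$, and $c=g^\chi$ if $g\in H$. For almost every $x$, the measure $\omega_{gx}$ is proportional to the image of $\omega_x$ under a map $(z,t)\mapsto(cz,\kappa(t))$, where $\kappa$ is a homeomorphism of $\R$ with $\kappa(0)=0$.
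\item[(C2)] There is a conull set $X_0$ with the following property. If $x,y\in X_0$ and $y=\Theta_x(z_0,t_0)$, then $\omega_y$ is proportional to the image of $\omega_x$ under a map $(z,t)\mapsto(z-z_0,\kappa(t))$, where $\kappa$ is a homeomorphism of $\R$ with $\kappa(t_0)=0$.
\end{enumerate}

Indeed, $g\Theta_x(z,t)=u_\chi(cz)\,g\gamma_x(t)$, and $g\gamma_x$ parametrises $\cW^\chi_F(gx)$. So (C1) follows from (L2). Likewise $u_\chi(z_0)\gamma_x$ parametrises $\cW^\chi_F(y)$, so (C2) follows from (L1).

\subsection{A differentiation lemma}
We write $[s,t]$ for the closed interval with endpoints $s$ and $t$, in either order. For a Radon measure $\omega$ on $\C\times\R$ and a continuous compactly supported function $\varphi\in C_c(\C)$, put
\[
\omega(\varphi;s,t)=\int_{\C\times[s,t]}\varphi(z)\,d\omega .
\]
Call $(z_0,t_0)$ \emph{regular} for $\omega$ if the following holds for all $\varphi,\psi\in C_c(\C)$ with $\psi\ge0$ and $\psi(z_0)>0$: we have $\omega(\psi;t_0,t)>0$ for all $t\ne t_0$, and the ratio $\omega(\varphi;t_0,t)/\omega(\psi;t_0,t)$ has a finite limit as $t\to t_0$.

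\begin{lemma}\label{lem:regular}
For any Radon measure $\omega$ on $\C\times\R$, $\omega$-almost every point is regular. Consequently, $(0,0)$ is regular for $\omega_x$ for $\mu$-almost every $x$.
\end{lemma}

\begin{proof}
The first assertion is local in $t$, so we may assume that $\omega$ is carried by $\C\times J$ for a bounded interval $J$. Multiplying $\omega$ by a positive continuous function of $z$, and dividing $\varphi$ and $\psi$ by it, we may assume that $\omega$ is finite. Let $\nu$ be its projection to $\R$, and write $\omega=\int\sigma_t\otimes\delta_t\,d\nu(t)$ with probability measures $\sigma_t$ on $\C$.

Lebesgue's differentiation theorem with one-sided intervals holds for every finite measure on the line; the distribution function reduces it to the case of Lebesgue measure. Apply it to $t\mapsto\sigma_t(\varphi)$, for $\varphi$ in a countable uniformly dense subset of $C_c(\C)$. We find that for $\nu$-almost every $t_0$ we have $\nu[t_0,t]>0$ for all $t\ne t_0$, and
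\[
\lim_{t\to t_0}\frac{\omega(\varphi;t_0,t)}{\nu[t_0,t]}=\sigma_{t_0}(\varphi)\qquad\text{for all }\varphi\in C_c(\C).
\]
For $\omega$-almost every $(z_0,t_0)$, the point $z_0$ lies in the support of $\sigma_{t_0}$. Then $\sigma_{t_0}(\psi)>0$ for every $\psi$ as in the definition, and $(z_0,t_0)$ is regular.

By (C2), if $x$ and $y=\Theta_x(z_0,t_0)$ belong to $X_0$, then $(z_0,t_0)$ is regular for $\omega_x$ if and only if $(0,0)$ is regular for $\omega_y$. The second assertion now follows from (L1).
\end{proof}

\subsection{The first exit time}

\begin{lemma}\label{lem:rotation}
For almost every $x$, the measure $\omega_x$ is invariant under all rotations $(z,t)\mapsto(e^{i\theta}z,t)$.
\end{lemma}

\begin{proof}
Fix a radial function $\psi\in C_c(\C)$ with $\psi\ge0$ and $\psi(0)>0$. Let $q$ be a non-zero integer, and let $\varphi\in C_c(\C)$ satisfy $\varphi(cz)=c^q\varphi(z)$ whenever $|c|=1$. Put
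\[
r_x(t)=\frac{\omega_x(\varphi;0,t)}{\omega_x(\psi;0,t)},\qquad t\ne0.
\]
This does not depend on the normalization of $\omega_x$. By Lemma \ref{lem:regular}, for almost every $x$ the function $r_x$ is well defined and has a limit at $0$. It is right-continuous on $(0,\infty)$, since the intervals $[0,t]$ are closed.

Fix $\delta>0$. If $|r_x(t)|\le\delta$ for all $t>0$, put $R_+(x)=0$. Otherwise put
\[
\tau=\inf\{t>0\mid |r_x(t)|>\delta\},\qquad R_+(x)=\lim_{t\downarrow\tau}r_x(t).
\]
In this second case $|R_+(x)|\ge\delta$. Define $R_-(x)$ in the same way from $t\mapsto r_x(-t)$. Both functions are measurable, because they are determined by the values of $r_x$ at rational points.

Let $g\in Z_\chi\cup T$, and let $c$ and $\kappa$ be as in (C1). Then $|c|=1$ and
\[
r_{gx}(\kappa(t))=c^q\,r_x(t).
\]
The homeomorphism $\kappa$ is monotone and fixes $0$. So it carries the first exit times of $r_x$ to those of $r_{gx}$, possibly exchanging the two half-lines. Therefore the functions $F_1=R_++R_-$ and $F_2=R_+R_-$ satisfy
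\begin{equation}\label{eq:phase}
F_1(gx)=c^{q}F_1(x),\qquad F_2(gx)=c^{2q}F_2(x).
\end{equation}
In particular they are $Z_\chi$-invariant, and by (R) they are $T'$-invariant. Applying \eqref{eq:phase} to some $g\in T'$ with $(g^\chi)^{2q}\ne1$, we obtain $F_1=F_2=0$. Thus $R_+=R_-=0$ almost everywhere, which means that $|r_x(t)|\le\delta$ for all $t\ne0$.

Letting $\delta\to0$ along a sequence, we get $\omega_x(\varphi;0,t)=0$ for almost every $x$ and all $t\ne0$, and then also for $t=0$. The intervals $[0,t]$ are stable under intersection and generate the Borel sets. Hence
\[
\int_{\C\times I}\varphi(z)\,d\omega_x=0\qquad\text{for every bounded Borel set }I\subset\R.
\]
For almost every $x$ this holds simultaneously for all $\varphi(\rho e^{i\theta})=f(\rho)e^{iq\theta}$ with $q\ne0$ and $f$ in a countable dense subset of $C_c((0,\infty))$. So all non-zero angular Fourier modes of the measure $\omega_x(\,\cdot\times I)$ vanish, and this measure is rotation invariant for every $I$.
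\end{proof}

\subsection{From rotations to translations}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Shrink $X_0$ so that the conclusion of Lemma \ref{lem:rotation} holds at each of its points. Let $Y$ be the set of $x$ for which $\omega_x$ is invariant under all translations $(z,t)\mapsto(z+w,t)$. By (C1) the set $Y$ is $H$-invariant, so it is null or conull.

Suppose that $x,y\in X_0$ lie on the same leaf of $\cW^\chi$ but in different fibers. Then $y=\Theta_x(z_0,t_0)$ with $z_0\ne0$. By (C2), the measure $\omega_x$ is invariant under the rotations of $\C$ about $z_0$ as well as those about $0$. The rotation by $-\theta$ about $0$, followed by the rotation by $\theta$ about $z_0$, is the translation by $(1-e^{i\theta})z_0$. These vectors fill a circle, so they generate the group $\C$. Hence $x\in Y$.

We have shown that the intersection of $X_0\setminus Y$ with each leaf lies in a single fiber. By Proposition \ref{prop:BRHW}(b), the set $Y$ is not null. So it is conull, and (L3) shows that $\mu$ is $G^\chi$-invariant.
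\end{proof}

\end{document}
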